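\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb, mathrsfs, stmaryrd}

\let\then\Rightarrow
\let\ho\simeq
\def\ta{{\mathscr T}}
\def\sa{{\mathscr S}}
\def\na{{\mathscr N}}
\def\A{{\mathbb A}}
\def\hog#1{\left\llbracket#1\right\rrbracket}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Str{Str}
\DeclareMathOperator\Trext{Trext}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}

\begin{document}

\title{Strengthening track theories by marking maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Calculations with secondary cohomology operations \cite{Bsec} take place in
\emph{track categories}, that is, in categories enriched in groupoids. Write
$\hog{W,A}$ for the groupoid of maps $W\to A$ and tracks between them. A family
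of maps $p_i:P\to A_i$ is a \emph{lax product} if for every $W$ the functor
\begin{equation}\label{comparison}
\hog{W,P}\to\prod_i\hog{W,A_i},\qquad f\mapsto(p_if)_i,
\end{equation}
is an equivalence, and a \emph{strong product} if it is always an isomorphism.
A track category in which every finite family of objects, including the empty
one, has a lax product is a \emph{track theory}. It is \emph{strong} if these
products can be chosen strong, and \emph{abelian} if the group $\Aut(f)$ of
tracks $f\then f$ is abelian for each map $f$.

The strengthening theorem of Baues, Jibladze and Pirashvili
\cite[Theorem 6.2.2]{BJP} provides, for each abelian track theory $\ta$, weak
equivalences of abelian track theories $\ta\leftarrow\ta''\to\ta'$ with $\ta'$
strong, and a lax equivalence $\ta'\to\ta$. For its use in the additive setting
see \cite{BP}, \cite{G}. In this paper we prove it directly from the
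definitions. The proof does not need $\ta$ to be abelian, it leaves the objects
of $\ta$ unchanged, and it makes \emph{every} lax product strong, whether
finite or infinite.

The proof in \cite{BJP} is cohomological. It combines the classification of
track extensions by third cohomology \cite{P}, \cite{BD} with a vanishing
theorem for free theories. The shortest earlier argument known to us, and the
closest to ours, is that of Power \cite{Power}, which applies more generally to
bicategories with finite bilimits; for the case of products see
\cite[Proposition 4.1.8]{S}. There one embeds $\ta$ in the 2-category of
pseudofunctors $\ta^{\mathrm{op}}\to\mathbf{Cat}$, pseudonatural
transformations and modifications, and closes the image under products. The
work is then done by three general results: the bicategorical Yoneda lemma, the
fact that a pointwise equivalence of pseudofunctors has a pseudonatural
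inverse, and the fact that a biequivalence has an inverse pseudofunctor (see
\cite{JY}). We borrow from this argument the idea of recording how a map acts
on the maps into its source. But our record is subject to no naturality or
coherence condition, and we need neither the functor 2-category nor any of the
three results.

The starting point is that an equivalence between skeletal groupoids is an
isomorphism. This suggests choosing one map $\bar a$ in each homotopy class
$a$. Composition with a map $f$ does not preserve the chosen maps, so we
\emph{mark} $f$ with arbitrary tracks $f\bar a\then\overline{fa}$, one for each
$a$. Marked maps form the track category $\ta''$. Between two marked maps there
is at most one track respecting the markings, and collapsing these tracks gives
$\ta'$. This is the whole construction.

As an illustration, let $\ta$ have one object, let its homotopy category be a
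group $G$, and put $M=\Aut(1)$. The markings of the identity map are then the
functions $G\to M$, and the maps of $\ta'$ form an extension of $G$ by $M^G/M$.
So the construction may be viewed as a form, without cocycles, of the classical
dimension shift $H^3(G;M)\cong H^2(G;M^G/M)$ along a coinduced module
\cite[III.7]{Brown}. We make no use of this analogy.

The proof of the main theorem occupies Sections \ref{quot}--\ref{prod}. Section
\ref{uniq} is a complement, in which we also recover the classification of
strong track extensions from which the theorem was deduced in \cite{BJP}.

\section{Track categories and their quotients}\label{quot}

\subsection{Tracks and equivalences}
We follow the conventions of \cite{BJP}. Track categories are small (relative
to some universe), and we use the axiom of choice. The composite of tracks
$\alpha:f\then g$ and $\alpha':g\then h$ is written $\alpha'+\alpha$, the
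inverse of $\alpha$ is $-\alpha$, and identity tracks are $0_f$ or $0$. This
addition need not be commutative. The composition functors
$\hog{B,C}\times\hog{A,B}\to\hog{A,C}$ are written by juxtaposition. Thus for
$\alpha:f\then f'$ in $\hog{A,B}$ and $\beta:g\then g'$ in $\hog{B,C}$ we have
the interchange law
\begin{equation}\label{interchange}
\beta\alpha=\beta f'+g\alpha=g'\alpha+\beta f.
\end{equation}
The homotopy category $\ta_\ho$ is obtained by identifying maps joined by a
track, and $[f]$ denotes the class of $f$.

A \emph{weak equivalence} is a groupoid enriched functor inducing equivalences
of all Hom-groupoids and of the homotopy categories. A \emph{lax functor} $R$
consists of a map on objects, functors on Hom-groupoids, tracks $o:1\then R1$,
and tracks $m_{g,f}:(Rg)(Rf)\then R(gf)$ natural in $g$ and $f$, such that
\begin{gather*}
m_{h,gf}+(Rh)m_{g,f}=m_{hg,f}+m_{h,g}(Rf),\\
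m_{1,f}+o(Rf)=0_{Rf}=m_{f,1}+(Rf)o.
\end{gather*}
It is a \emph{lax equivalence} if it induces an equivalence of homotopy
categories and isomorphisms $\Aut(f)\to\Aut(Rf)$.

\begin{Le}\label{transfer}
Let $F:\sa\to\ta$ be a weak equivalence which is the identity on objects. Then
$(p_i)$ is a lax product in $\sa$ if and only if $(Fp_i)$ is one in $\ta$.
Moreover $\sa$ is abelian if and only if $\ta$ is.
\end{Le}

\begin{proof}
The functors \eqref{comparison} for $(p_i)$ and for $(Fp_i)$ are opposite sides
of a commutative square whose other two sides are equivalences induced by $F$.
The last assertion holds because equivalent groupoids have the same
automorphism groups up to isomorphism.
\end{proof}

\subsection{Collapsing tracks}
Contracting the components of a subgroupoid without nontrivial loops does not
change a groupoid up to equivalence. We apply this familiar operation to all
Hom-groupoids at once.

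\begin{Le}\label{collapse}
Let $\na$ be a set of tracks of a track category $\sa$ such that
\begin{itemize}
\item[i)] $\na$ contains all $0_f$ and is closed under sums and inverses;
\item[ii)] $\na$ is closed under composition with maps on either side;
\item[iii)] the only track $f\then f$ in $\na$ is $0_f$.
\end{itemize}
Then there are a track category $\sa/\na$, a weak equivalence
$Q:\sa\to\sa/\na$ and a lax equivalence $R:\sa/\na\to\sa$, both the identity on
objects, such that $Q$ is surjective on maps, and $Qf=Qf'$ if and only if $\na$
contains a track $f\then f'$.
\end{Le}

\begin{proof}
By i) and iii), $\na$ contains at most one track $f\then f'$. If there is one,
call it $\nu_{f,f'}$ and write $f\sim f'$. For $\alpha:f\then g$ and
$\alpha':f'\then g'$ write $\alpha\sim\alpha'$ if $f\sim f'$, $g\sim g'$ and
$$
\alpha'=\nu_{g,g'}+\alpha-\nu_{f,f'}.
$$
By i) these are equivalence relations. Their classes are the maps and tracks of
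$\sa/\na$, and $Q$ is passage to classes. By definition,
\begin{itemize}
\item[$(*)$] each track $Qf\then Qg$ has exactly one representative
$f\then g$.
\end{itemize}
We add tracks $Qf\then Qg\then Qh$ by adding their representatives
$f\then g\then h$. Other choices $f',g',h'$ give an equivalent sum, since the
terms $\pm\nu_{g,g'}$ cancel. By i), ii) and \eqref{interchange}, $\na$ is
closed under juxtaposition. Functoriality of composition gives
$$
(\nu_2+\beta-\mu_2)(\nu_1+\alpha-\mu_1)=\nu_2\nu_1+\beta\alpha-\mu_2\mu_1,
$$
so juxtaposition of maps and of tracks passes to classes too. Every instance of
an axiom of track categories in $\sa/\na$ is the image of one in $\sa$, and
therefore holds. By $(*)$, $Q$ is a weak equivalence. It sends $\na$ to
identity tracks, because $\nu_{f,g}\sim0_g$.

Choose a representative $Rx$ of each map $x$ of $\sa/\na$, and for
$\xi:x\then y$ let $R\xi$ be its representative $Rx\then Ry$. On each
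Hom-groupoid this is a functor with $QR=1$, hence an equivalence. Let
$o:1\then R1$ and $m_{y,x}:(Ry)(Rx)\then R(yx)$ be the tracks in $\na$. As $Q$
sends $o$ and $m$ to identity tracks, the two sides of each naturality,
associativity or unit equation for $R$ are parallel tracks with the same image
under $Q$. They are equal by $(*)$.
\end{proof}

\section{Marked maps}\label{mark}

\subsection{The track category $\ta''$}
Let $\ta$ be any track category. For each morphism $a$ of $\ta_\ho$ choose a
map $\bar a$ in the class $a$, taking identity maps for identity morphisms. We
abbreviate $[f]a$ to $fa$.

\begin{De}
A \emph{marking} of a map $f:A\to B$ is a family $\theta$ of tracks
$$
\theta_a:f\bar a\then\overline{fa},
$$
indexed by all morphisms $a$ of $\ta_\ho$ with target $A$. The pair
$(f,\theta)$ is a \emph{marked map} from $A$ to $B$.
\end{De}

Every map has a marking, since $f\bar a$ and $\overline{fa}$ both lie in the
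class $fa$. We compose marked maps by the rule
$$
(g,\eta)(f,\theta)=(gf,\eta*\theta),\qquad
(\eta*\theta)_a=\eta_{fa}+g\theta_a.
$$
The pairs $(1,0)$ are identities. Composition is associative, because both
bracketings of $(h,\zeta)(g,\eta)(f,\theta)$ carry the marking
$\zeta_{gfa}+h\eta_{fa}+hg\theta_a$.

Let $\ta''$ have the objects of $\ta$ and the marked maps as maps. Its tracks
$(f,\theta)\then(f',\theta')$ are \emph{all} the tracks $f\then f'$, added and
composed as in $\ta$. Forgetting the markings gives an enriched functor
$$
U:\ta''\to\ta
$$
which is the identity on objects, surjective on maps, and fully faithful on
Hom-groupoids. Hence $U$ is a weak equivalence.

\subsection{Special tracks and the track category $\ta'$}

\begin{De}
A track $\alpha:(f,\theta)\then(f',\theta')$ of $\ta''$ is \emph{special} if
\begin{equation}\label{special}
\theta_a=\theta'_a+\alpha\bar a\qquad\text{for all }a.
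\end{equation}
\end{De}

The equation makes sense because $[f]=[f']$, so that $fa=f'a$.

\begin{Le}\label{spec}
The set $\na$ of special tracks satisfies the conditions of Lemma
\ref{collapse}.
\end{Le}

\begin{proof}
Condition i) holds since $\alpha\mapsto\alpha\bar a$ is a functor. For ii), let
$\alpha:(f,\theta)\then(f',\theta')$ and $\beta:(g,\eta)\then(g',\eta')$ be
special, with $gf$ defined. Then
$$
(\eta*\theta)_a=\eta_{fa}+g\theta'_a+g\alpha\bar a
=(\eta*\theta')_a+(g\alpha)\bar a,
$$
and, by \eqref{interchange},
$$
(\eta*\theta)_a=\eta'_{fa}+\beta\,\overline{fa}+g\theta_a
=\eta'_{fa}+g'\theta_a+\beta f\bar a=(\eta'*\theta)_a+(\beta f)\bar a.
$$
So $(g,\eta)\alpha$ and $\beta(f,\theta)$ are special. For iii), let
$\alpha:(f,\theta)\then(f,\theta)$ be special. Putting $a=1$ in \eqref{special}
gives $\theta_1=\theta_1+\alpha$, so $\alpha=0$.
\end{proof}

We put $\ta'=\ta''/\na$. Lemma \ref{collapse} supplies a weak equivalence
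$Q:\ta''\to\ta'$ and a lax equivalence $R:\ta'\to\ta''$.

\section{Products and the proof of the main theorem}\label{prod}

\subsection{Products in $\ta'$}

\begin{Pro}\label{strong}
For any track category $\ta$, every lax product in $\ta'$ is strong.
\end{Pro}

\begin{proof}
Represent the given lax product by marked maps $(p_i,\pi^i):P\to A_i$. By Lemma
\ref{transfer}, $(p_i)$ is a lax product in $\ta$. In particular,
\begin{itemize}
\item[$(**)$] given maps $u,v:Z\to P$ of $\ta$ and tracks
$\alpha_i:p_iu\then p_iv$, there is exactly one track $\alpha:u\then v$ with
$p_i\alpha=\alpha_i$ for all $i$.
\end{itemize}
The functor $\hog{W,P}_{\ta'}\to\prod_i\hog{W,A_i}_{\ta'}$ is an equivalence,
so it suffices to show that it is bijective on objects.

\emph{Surjectivity.} Let $(f_i,\theta^i):W\to A_i$ be marked maps. Choose
$f:W\to P$ and tracks $\delta_i:p_if\then f_i$ in $\ta$. For each $a$, apply
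$(**)$ to the tracks
$$
-\pi^i_{fa}+\theta^i_a+\delta_i\bar a:\ p_if\bar a\then p_i\overline{fa}.
$$
This gives a unique $\theta_a:f\bar a\then\overline{fa}$ with
\begin{equation}\label{pairing}
\pi^i_{fa}+p_i\theta_a=\theta^i_a+\delta_i\bar a\qquad\text{for all }i.
\end{equation}
Thus $\theta$ is a marking of $f$, and \eqref{pairing} says exactly that the
tracks $\delta_i:(p_i,\pi^i)(f,\theta)\then(f_i,\theta^i)$ are special. Hence
$Q(f,\theta)$ has the components $Q(f_i,\theta^i)$.

\emph{Injectivity.} Suppose that $Q(f,\theta)$ and $Q(f',\theta')$ have the
same components, so that there are special tracks
$\alpha_i:(p_i,\pi^i)(f,\theta)\then(p_i,\pi^i)(f',\theta')$. By $(**)$ there
is $\alpha:f\then f'$ with $p_i\alpha=\alpha_i$ for all $i$. Equation
\eqref{special} for $\alpha_i$ now reads
$$
\pi^i_{fa}+p_i\theta_a=\pi^i_{fa}+p_i(\theta'_a+\alpha\bar a).
$$
Cancelling $\pi^i_{fa}$ and using the uniqueness in $(**)$, we get
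$\theta_a=\theta'_a+\alpha\bar a$. So $\alpha$ is special, and
$Q(f,\theta)=Q(f',\theta')$.
\end{proof}

The index set in this proof is arbitrary. The empty set gives the case of a
terminal object, and a one-element set shows that every homotopy equivalence in
$\ta'$ is an isomorphism.

\subsection{The main theorem}

\begin{The}\label{main}
For every track theory $\ta$ there are a strong track theory $\ta'$, a track
theory $\ta''$, weak equivalences
$$
\ta\longleftarrow\ta''\longrightarrow\ta'
$$
preserving lax products, and a lax equivalence $\ta'\to\ta$. All three
equivalences are the identity on objects. If $\ta$ is abelian, then so are
$\ta'$ and $\ta''$.
\end{The}

\begin{proof}
Take $\ta''$, $\ta'$ and the weak equivalences $U$, $Q$ of Section \ref{mark}.
Mark the projections of a lax product of $\ta$ in any way. By Lemma
\ref{transfer} they form a lax product in $\ta''$, and their images under $Q$
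form one in $\ta'$. So $\ta''$ and $\ta'$ are track theories, and $\ta'$ is
strong by Proposition \ref{strong}. Lemma \ref{transfer} also shows that $U$
and $Q$ preserve lax products, and that $\ta''$ and $\ta'$ are abelian if $\ta$
is. The lax equivalence is $UR$.
\end{proof}

\section{Uniqueness and track extensions}\label{uniq}

\subsection{Invariance of the construction}
The next result shows in particular that, up to isomorphism, $\ta'$ does not
depend on the maps $\bar a$.

\begin{Pro}\label{invariance}
Let $F:\sa\to\ta$ be a weak equivalence which is the identity on objects. For
any choices of representatives in $\sa$ and $\ta$, it lifts to an enriched
functor $F'':\sa''\to\ta''$ which induces an isomorphism $F':\sa'\to\ta'$.
\end{Pro}

\begin{proof}
Identify the homotopy categories by $F$. Let $\tilde a$ and $\bar a$ be the
representatives of $a$ in $\sa$ and $\ta$, and choose tracks
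$\gamma_a:\bar a\then F\tilde a$. The formula
$$
\theta^F_a=-\gamma_{fa}+F\theta_a+(Ff)\gamma_a
$$
defines a bijection from the markings of $f$ to those of $Ff$. It preserves
identities and the operation $*$, since the intermediate terms containing
$\gamma$ cancel. Put $F''(f,\theta)=(Ff,\theta^F)$ and $F''\alpha=F\alpha$. For
$\alpha:(f,\theta)\then(f',\theta')$, the interchange law gives
$$
(\theta')^F_a+(F\alpha)\bar a
=-\gamma_{fa}+F(\theta'_a+\alpha\tilde a)+(Ff)\gamma_a,
$$
so $F''\alpha$ is special if and only if $\alpha$ is. As $F''$ is fully
faithful on Hom-groupoids, it induces a functor $F'$ which is injective on maps
and fully faithful on Hom-groupoids. Finally, given a map $(g,\eta)$ of
$\ta''$, choose $\delta:Ff\then g$ and the marking $\theta$ of $f$ with
$\theta^F_a=\eta_a+\delta\bar a$. Then $\delta:F''(f,\theta)\then(g,\eta)$ is
special, so $F'$ is surjective on maps.
\end{proof}

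\subsection{Strong track extensions}
Here we use the language of natural systems, as in \cite{BJP}. Let $\A$ be a
small category with finite products. Let $D$ be a natural system on $\A$ which
is \emph{cartesian}: the map $D_x\to\prod_iD_{p_ix}$ is an isomorphism for each
finite product diagram $(p_i:P\to A_i)$ and each $x:W\to P$. A \emph{linear
track extension} of $\A$ by $D$ is a track category $\ta$ with $\ta_\ho=\A$ and
with isomorphisms $D_{[f]}\cong\Aut(f)$ compatible with composition with maps
and with conjugation by tracks. These form a category $\Trext(\A;D)$, whose
morphisms are the enriched functors inducing the identity on $\A$ and on $D$.
Let $\Str(\A;D)$ be the full subcategory of strong track theories.

\begin{Co}
The inclusion $\Str(\A;D)\to\Trext(\A;D)$ induces a bijection on connected
components.
\end{Co}

\begin{proof}
A functor between groupoids is an equivalence if it is bijective on components
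and on automorphism groups. Hence morphisms of extensions are weak
equivalences, and, $D$ being cartesian, every extension $\ta$ is a track
theory. Transporting the extension structure along $U$ and $Q$ makes
$\ta\leftarrow\ta''\to\ta'$ a diagram in $\Trext(\A;D)$. This proves
surjectivity.

If $\ta$ is strong, then so is $\ta''$. Indeed, for a strong product $(p_i)$
with markings $\pi^i$ and for marked maps $(f_i,\theta^i)$, there is a unique
$f$ with $p_if=f_i$, and \eqref{pairing} with $\delta_i=0$ has a unique
solution $\theta$. Now let $\sa$ and $\ta$ be strong extensions joined by a
zigzag in $\Trext(\A;D)$. Proposition \ref{invariance}, applied to each of its
arrows, gives an isomorphism of extensions $\sa'\cong\ta'$. Then
$$
\sa\leftarrow\sa''\to\sa'\cong\ta'\leftarrow\ta''\to\ta
$$
is a zigzag in $\Str(\A;D)$, which proves injectivity.
\end{proof}

By the theorem of Pirashvili \cite{P} and Baues and Dreckmann \cite{BD}, the
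components of $\Trext(\A;D)$ are in bijection with the Baues--Wirsching
cohomology group $H^3(\A;D)$. The corollary therefore gives
$\pi_0(\Str(\A;D))\cong H^3(\A;D)$, which is \cite[Theorem 6.2.1]{BJP}.

\begin{thebibliography}{10}

\bibitem{Bsec}
Hans-Joachim Baues, \emph{The algebra of secondary cohomology operations},
Progress in Mathematics, vol. 239, Birkh\"auser, Basel, 2006.

\bibitem{BD}
Hans-Joachim Baues and Winfried Dreckmann, \emph{The cohomology of homotopy
categories and the general linear group}, $K$-Theory \textbf{3} (1989), no.~4,
307--338.

\bibitem{BJP}
Hans-Joachim Baues, Mamuka Jibladze and Teimuraz Pirashvili,
\emph{Strengthening track theories}, 2003, arXiv:math/0307185.

\bibitem{BP}
Hans-Joachim Baues and Teimuraz Pirashvili, \emph{Shukla cohomology and
additive track theories}, 2004, arXiv:math/0401158.

\bibitem{Brown}
Kenneth S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics,
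vol. 87, Springer-Verlag, New York, 1982.

\bibitem{G}
G\'erald Gaudens, \emph{The $\Gamma$-structure of an additive track category},
2009, arXiv:0912.4673.

\bibitem{JY}
Niles Johnson and Donald Yau, \emph{2-dimensional categories}, Oxford
University Press, Oxford, 2021, arXiv:2002.06055.

\bibitem{P}
Teimuraz Pirashvili, \emph{Models for the homotopy theory and cohomology of
small categories}, Soobshch. Akad. Nauk Gruzin. SSR \textbf{129} (1988), no.~2,
261--264.

\bibitem{Power}
A. John Power, \emph{Coherence for bicategories with finite bilimits I},
Categories in computer science and logic, Contemp. Math., vol. 92, Amer. Math.
Soc., Providence, 1989, pp.~341--347.

\bibitem{S}
Philip Saville, \emph{Cartesian closed bicategories: type theory and
coherence}, Ph.D. thesis, University of Cambridge, 2020, arXiv:2007.00624.

\end{thebibliography}
\end{document}
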